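\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\thT}{\vartheta_T}
\newcommand{\thL}{\vartheta_L}
\let\e\varepsilon

\begin{document}
\title[Optimality of Lattice Coverings]{Optimality of Lattice Coverings for Nearly Symmetric Convex Discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bambah and Rogers conjectured in 1952 that no covering of the plane by translates of a convex disc is thinner than the thinnest lattice covering. This has long been known for centrally symmetric discs. We show that it survives the loss of symmetry: the conjecture holds throughout a $C^2$-neighbourhood of every ellipse, and of every member of a dense set of smooth centrally symmetric discs. For discs far from symmetric we prove it for two classes of periodic coverings: (1) those with hexagonal combinatorics, and (2) for smooth discs, those without triple overlaps. The general conjecture remains open.

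Three ideas enter the main proof. A covering gives rise to a triangulation, which by Euler's formula has two triangles per disc. Some of these triangles may be too large to occur in any lattice covering, but their excess area is controlled by a concavity inequality for pairs of triangles. This inequality yields a correction, attached to the edges, that removes the excess and sums to zero.
\end{abstract}

\section{Introduction}

\subsection{The setting}
A \emph{convex disc} is a compact convex subset of the plane with interior points. When its translates are packed as densely as possible, or cover the plane as thinly as possible, one expects a lattice to be among the best arrangements. For packings this is a theorem of Rogers~\cite{Rogers}, valid for every convex disc.

Less is known for coverings. Kershner~\cite{Kershner} treated the circle, and L.~Fejes T\'oth~\cite{FT} all centrally symmetric discs. Bambah and Rogers~\cite{BR} conjectured that symmetry is not needed; see also~\cite[Chapter~1]{BMP}. The case of a triangle was settled only in 2010, by Januszewski~\cite{Jan}. Sriamorn and Xue~\cite{SX} extended this to \emph{quarter-convex} discs. These are affine images of the region under the graph of a monotone concave function, and they include all quadrilaterals.

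Three features make the non-symmetric problem difficult.
\begin{enumerate}
\item Whether translates of $K$ form a packing depends only on the symmetric disc $K-K$. Covering is a condition on triples of translates, and it has no such reduction.
\item A covering can contain triangles of neighbouring translates that are larger than those of any lattice covering. An estimate that treats each triangle separately is therefore not sharp.
\item The combinatorial structure of a thinnest covering is not known in advance.
\end{enumerate}
Our main result overcomes these difficulties for open sets of discs around the symmetric ones, with no assumption on the covering. Two further results allow discs far from symmetric, but restrict the covering.

\subsection{Setting up the results: Triangles that fit both ways}
We write $|\cdot|$ for area. If $Z\subset\R^2$ is locally finite and $K+Z=\R^2$, the density of this covering is
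\[
\liminf_{\ell\to\infty}\,(2\ell)^{-2}\,|K|\;\#\bigl(Z\cap[-\ell,\ell]^2\bigr).
\]
Its infimum over all such $Z$ is $\thT(K)$, and its infimum over lattices is $\thL(K)$. The conjecture states that $\thT(K)=\thL(K)$. We call $Z$ \emph{periodic} if it is a finite union of cosets of a lattice.

A triangle $T$ \emph{fits} in $K$ if $K$ contains a translate of $T$. Set
\[
t(K):=\max\{|T|: T\text{ fits in }K\},\qquad
\tau(K):=\max\{|T|: T\text{ and }-T\text{ fit in }K\}.
\]
Then
\begin{equation}\label{chain}
\frac{|K|}{2t(K)}\le\thT(K)\le\thL(K)\le\frac{|K|}{2\tau(K)}.
\end{equation}
The first inequality is due to Bambah, Rogers and Zassenhaus~\cite{BRZ}, and the last is Lemma~\ref{lem:lattice} below. If $K$ is centrally symmetric, then $t(K)=\tau(K)$ and the conjecture follows. Our task is to replace $t$ by $\tau$ on the left.

We call a convex disc \emph{smooth} if its boundary is of class $C^2$ with positive curvature. If the origin lies in the interior of $K$, we write $r_K$ for the radial function. For a smooth disc $K_0=-K_0$, a \emph{largest triangle} is a triangle in $K_0$ of area $t(K_0)$. The vertices of all largest triangles form a closed set $V(K_0)\subset\partial K_0$.

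\subsection{Results}

\begin{theorem}\label{th:main}
Let $K_0=-K_0$ be a smooth disc such that
\begin{itemize}
\item[(a)] $V(K_0)$ has length zero, or
\item[(b)] $K_0$ is an ellipse.
\end{itemize}
Then there exists $\e>0$ such that every smooth disc $K$ with $\|r_K-r_{K_0}\|_{C^2}<\e$ satisfies
\[
\thT(K)=\thL(K)=\frac{|K|}{2\tau(K)}.
\]
\end{theorem}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] The conjecture holds on a $C^2$-open set of smooth discs whose closure contains every smooth centrally symmetric disc.
\item[(ii)] There exists $\e>0$ such that the conjecture holds for every smooth disc $K$ with curvature between $1-\e$ and $1+\e$. If such a disc is also invariant under rotation by $2\pi/3$ about the origin, then
\[
\thT(K)=\frac{2|K|}{3\sqrt3\,R^2},\qquad R:=\max\{|x|:x\in K\cap(-K)\}.
\]
\end{itemize}
\end{corollary}

For example, if $r_K(\theta)=1+a\cos3\theta$ with small $a>0$, then
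\[
\thT(K)=\frac{2\pi}{3\sqrt3}\Bigl(1+\frac{a^2}2\Bigr).
\]
The lower bound in~\eqref{chain} falls short of this by a factor of at least $(1+a)^2$.

The next two theorems require no closeness to symmetry. Call a periodic covering $K+Z$ \emph{hexagonal} if $Z$ is the vertex set of a periodic triangulation of the plane with two properties: every vertex has degree six, and the three translates belonging to each triangle have a common point.

\begin{theorem}\label{th:hex}
For every convex disc $K$, every hexagonal periodic covering has density at least $\thL(K)$.
\end{theorem}

\begin{theorem}\label{th:triple}
Let $K$ be a smooth disc, and let $K+Z$ be a periodic covering in which no point is interior to three translates. Then $-K+Z$ is also a covering, and the density is at least $\thL(K)$.
\end{theorem}

\subsection{Discussion}

\emph{What is not proved.} Theorem~\ref{th:main} is a local result, and we do not compute $\e$. It leaves out symmetric discs $K_0$, other than ellipses, for which $V(K_0)$ has positive length. Its neighbourhoods are taken in $C^2$ and not in the Hausdorff metric, because Lemma~\ref{lem:two} compares second derivatives. In particular it says nothing about polygons. We are not aware of an earlier proof of the conjecture on any open set of smooth discs.

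\emph{Cell inequalities.} Estimating each cell and then counting with Euler's formula is the method of Fejes T\'oth~\cite{FT}. Its version for triangles is that of~\cite{BRZ}. Hales~\cite{Hales} added edge terms that cancel between adjacent cells in his proof of the honeycomb conjecture. We also use cancelling edge terms, but ours are not given by a fixed formula. They are built from the triangles that violate the desired bound.

\emph{Degenerate optima.} For the circle, all rotations of the triangular lattice are optimal. A small perturbation of the circle can therefore have very many competing optimal lattices. No single linear correction is adapted to all of them. This is why the weight $G$ in Section~\ref{sec:main} is merely measurable, and why we make no non-degeneracy assumption.

\emph{Possible counterexamples.} By Theorems~\ref{th:hex} and~\ref{th:triple}, a periodic counterexample for a smooth disc must have both combinatorial defects and triple overlaps. The averaging behind Theorem~\ref{th:hex} is familiar from proofs of the Cauchy--Born rule, such as~\cite{FrTh}.

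\section{Preliminaries}

Triangles are oriented counterclockwise. We describe a triangle $T$, up to translation, by its side vectors $w_1,w_2,w_3$, so that $-T$ has side vectors $-w_1,-w_2,-w_3$. Proofs that are not given here are in Section~\ref{sec:lemmas}.

\subsection{From triangles to lattices}

\begin{lemma}[Lattices from triangles]\label{lem:lattice}
If $T$ and $-T$ fit in $K$, and $\Lambda$ is the lattice spanned by the sides of $T$, then $K+\Lambda=\R^2$. Hence $\thL(K)\le|K|/(2\tau(K))$.
\end{lemma}

\subsection{From coverings to triangles}
Let $K$ be smooth, and let $Z$ be a periodic set with $Z-K=\R^2$. Equivalently, $Z$ meets every translate of $K$. A \emph{homothet} is a set $x+\lambda K$ with ratio $\lambda>0$. It is \emph{empty} if its interior misses $Z$. If an empty homothet $H$ contains at least three points of $Z$, we call the convex hull of $Z\cap H$ a \emph{Delaunay polygon}. The following lemma is standard; compare~\cite{BRZ,AKL}.

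\begin{lemma}[Delaunay tiling]\label{lem:del}
Every empty homothet has ratio at most one. The Delaunay polygons form a periodic side-to-side tiling with vertex set $Z$. If the boundary of a homothet passes through $z,z'\in Z$, and the homothet contains no other point of $Z$, then $zz'$ is a side of this tiling.
\end{lemma}

Call a triangle \emph{admissible} if its vertices lie on the boundary of a homothet of ratio at most one. Admissible triangles fit in $K$.

\begin{lemma}[Reduction to one triangle]\label{lem:red}
Let $K$ be smooth. Suppose that there is an odd function $\phi$ on $K-K$ such that every admissible triangle satisfies
\begin{equation}\label{key}
|T|+\Phi(T)\le\tau(K),\qquad\text{where }\ \Phi(T):=\phi(w_1)+\phi(w_2)+\phi(w_3).
\end{equation}
Then $\thT(K)=\thL(K)=|K|/(2\tau(K))$.
\end{lemma}

\begin{proof}
In any covering, the translates with $z\in[-\ell,\ell]^2$ cover a square of side $2\ell-O(1)$, and they can be repeated periodically. Also $\thT(K)=\thT(-K)$. It therefore suffices to bound the density of a periodic covering $Z-K$.

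Let $Z$ consist of $N$ cosets of $\Lambda$. Cut the Delaunay polygons periodically into triangles, all of which are admissible. By Euler's formula on the torus $\R^2/\Lambda$, there are $2N$ triangles per period. Each edge is traversed once in each direction, so the terms $\Phi(T)$ sum to zero. Summing~\eqref{key} gives $\det\Lambda\le2N\tau(K)$. The density $N|K|/\det\Lambda$ is thus at least $|K|/(2\tau(K))$, and Lemma~\ref{lem:lattice} completes the proof.
\end{proof}

\subsection{Arcs and coordinates}
Let $\gamma$ be a regular, $2\pi$-periodic, counterclockwise $C^2$ parametrization of the boundary of a smooth disc $K$. The length of the chords with a given direction is a strictly concave function of their position. It follows that each nonzero $w\in K-K$ determines exactly one arc $J(w)=[s,s']$, modulo $2\pi$, such that
\[
\gamma(s')-\gamma(s)=w,\qquad\text{and the tangent turns through at most $\pi$ along }J(w).
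\]
Given a bounded measurable $2\pi$-periodic function $G\ge0$, we shall use
\begin{equation}\label{phi}
\phi(w):=\int_{J(w)}G-\int_{J(-w)}G,\qquad\phi(0):=0.
\end{equation}

For $y=(u,v,p,q)\in\R^4$, let $T(y)$ be the triangle with a marked vertex whose outgoing side is $\gamma(p)-\gamma(u)$ and whose incoming side is $\gamma(v)-\gamma(q)$. Its signed area is
\[
A(y)=\tfrac12\det\bigl(\gamma(p)-\gamma(u),\,\gamma(q)-\gamma(v)\bigr).
\]
We call $g=u-v$ the \emph{gap} at the marked vertex. If $g=0$, then $T(y)$ is inscribed in $K$. Let
\[
\mathcal C:=\{(\dot u,\dot v,\dot p,\dot q)\in\R^4:\dot u\dot v\le0\}.
\]

\subsection{Largest triangles of a symmetric disc}
Until the end of Section~\ref{sec:main}, $K_0$ is either as in case~(a) of Theorem~\ref{th:main} or the unit disc. This loses nothing, since the theorem is invariant under linear maps.

\begin{lemma}[Largest triangles]\label{lem:largest}
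\begin{itemize}
\item[(i)] Each point of $V(K_0)$ is a vertex of exactly one largest triangle. Between consecutive vertices of such a triangle the tangent turns through less than $\pi$.
\item[(ii)] There is a parametrization $\gamma_0$ of $\partial K_0$, with $\gamma_0(\xi+\pi)=-\gamma_0(\xi)$, that has the following property. If $x<p<q<x+2\pi$ are the parameters of a largest triangle and $y_0=(x,x,p,q)$, then
\[
D^2A(y_0)[\dot y,\dot y]<0\qquad\text{for all }\dot y\in\mathcal C\setminus\{0\}.
\]
For the unit disc we may take $\gamma_0(\xi)=(\cos\xi,\sin\xi)$.
\end{itemize}
\end{lemma}

We fix this $\gamma_0$, and let $\mathcal Y$ be the set of all the points $y_0$. It is compact modulo simultaneous shifts by $2\pi$. We parametrize $\partial K$ by projecting $\gamma_0$ radially, so that $\gamma\to\gamma_0$ in $C^2$ when $r_K\to r_{K_0}$ in $C^2$. The words ``$K$ is close to $K_0$'' and the symbol $o(1)$ always refer to this limit.

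\begin{lemma}[Gaps]\label{lem:gap}
There exist $r,c,C>0$ such that the following hold for all $K$ close to $K_0$ and all $y_0\in\mathcal Y$.
\begin{itemize}
\item[(i)] If $|y-y_0|<2r$, then $[u,p]$ and $[q,v]$ are the arcs $J$ of the two sides at the marked vertex. The triangle $T(y)$ fits in $K$ if and only if $g\ge0$. If $g<0$, then the gap of $\lambda T(y)$ vanishes for some $\lambda\in[1-C|g|,1)$.
\item[(ii)] If $|y-y_0|<r$, then $D^2A(y)[\dot y,\dot y]\le-c|\dot y|^2$ for all $\dot y\in\mathcal C$.
\item[(iii)] If $|y-y_0|<r$, then $-T(y)$ has coordinates within $2r$ of $y_0+(\pi,\pi,\pi,\pi)$. Its gap $g^*(y)$ satisfies $|D^2g^*|=o(1)$, uniformly in $y$ and $y_0$.
\end{itemize}
\end{lemma}

Call a triangle \emph{regular} if, after a translation, its vertices are within $\delta$ of those of a largest triangle of $K_0$. The map $y\mapsto T(y)$ is a local diffeomorphism near $\mathcal Y$. By Lemma~\ref{lem:largest}(i) and compactness, $y_0\in\mathcal Y$ depends uniformly continuously on its first entry. We can therefore fix $\delta>0$ so small that, for all $K$ close to $K_0$:
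\begin{enumerate}
\item[(R1)] a regular triangle has, at each vertex, coordinates within $r$ of $\mathcal Y$;
\item[(R2)] if two regular triangles have marked vertices at which the closed intervals with endpoints $u,v$ and $u',v'$ meet, then their coordinates are within $r$ of the same $y_0\in\mathcal Y$.
\end{enumerate}
Since $K_0$ is symmetric, $-T$ is regular whenever $T$ is.

\section{Proofs of Theorem~\ref{th:main} and Corollary~\ref{cor}}\label{sec:main}

Write $\tau=\tau(K)$. For every $\eta>0$ we have $(1-\eta)K_0\subset K\subset(1+\eta)K_0$ once $K$ is close to $K_0$. Hence
\begin{equation}\label{taulim}
\tau=t(K_0)+o(1).
\end{equation}
By Lemma~\ref{lem:red}, we need to find a weight $G$ for which~\eqref{phi} satisfies~\eqref{key}.

Suppose that $T$ fits but is larger than $\tau$. Then $-T$ does not fit, so the arcs of its sides overlap, and we shall place weight on the overlaps. This weight is charged to those triangles $T'$ for which the arcs of $-T'$ leave the same places uncovered. The central lemma says that these triangles have enough area to spare.

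\begin{lemma}[Two triangles]\label{lem:two}
Let $K$ be close to $K_0$. Let $T$ and $T'$ be regular triangles that fit in $K$, each with a marked vertex, and let $(u,v,p,q)$ and $(u',v',p',q')$ be the coordinates of $-T$ and $-T'$. If $u<v$, $v'<u'$ and $[u,v]\cap[v',u']\ne\emptyset$, then
\[
\frac{|T|-\tau}{v-u}\le\frac{\tau-|T'|}{u'-v'}.
\]
\end{lemma}

In case~(a) the weight will have small total mass, so that it hardly affects the triangles that are not regular. For the circle this is not so, and we need a global inequality.

\begin{lemma}[Triangles in the unit disc]\label{lem:disc}
Let $K$ be the unit disc. Let $T$ be a possibly degenerate triangle with vertices on a circle of radius at most one, and set $3\alpha:=\sum_k\arcsin(|w_k|/2)$. If $0\le G\le\frac14$, then
\[
|T|+\Phi(T)\le\beta(T):=|T|+\tfrac12\min\{3\alpha,\pi-3\alpha\}.
\]
Moreover, $\beta(T)<3\sqrt3/4$ unless $T$ is equilateral with side $\sqrt3$.
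\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1: The weight.} Call a triangle \emph{oversized} if it fits in $K$ and has area greater than $\tau$. By~\eqref{taulim} and compactness, all oversized triangles are within $o(1)$ of largest triangles of $K_0$. In particular they are regular.

If $T$ is oversized, then $-T$ does not fit. By Lemma~\ref{lem:gap}(i), the coordinates of $-T$ at each vertex satisfy $u<v$. Define
\begin{equation}\label{G}
G(\xi):=\sup\frac{|T|-\tau}{3(v-u)},
\end{equation}
where the supremum runs over all oversized $T$ and all vertices of $-T$ for which $\xi\in(u,v)$ modulo $2\pi$. If there are none, set $G(\xi)=0$. This function is lower semicontinuous, hence measurable. It vanishes outside an $o(1)$-neighbourhood of the parameters of $V(K_0)$.

To bound $G$, take an oversized $T$, and let $\lambda<1$ be the factor given by Lemma~\ref{lem:gap}(i) for $-T$. Both $\lambda T$ and $-\lambda T$ fit, so
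\begin{equation}\label{excess}
|T|-\tau\le(1-\lambda^2)|T|\le2(1-\lambda)|T|.
\end{equation}
Since $1-\lambda\le C(v-u)$, the function $G$ is bounded independently of $K$.

For the unit disc we need the exact constant. If $T_0$ is equilateral with side $\sqrt3$, the gap of $\lambda T_0$ with respect to $K_0$ is $2\pi/3-2\arcsin(\lambda\sqrt3/2)$. Its derivative at $\lambda=1$ is $-2\sqrt3$. By continuity of this derivative, oversized triangles satisfy $v-u=(2\sqrt3+o(1))(1-\lambda)$. They also satisfy $|T|=3\sqrt3/4+o(1)$. Thus~\eqref{excess} gives
\begin{equation}\label{quarter}
G\le\tfrac14+o(1)\qquad\text{if $K_0$ is the unit disc.}
\end{equation}

\emph{Step 2: Regular triangles.} Let $T$ be regular and admissible. Denote the first two coordinates at the $k$th vertex by $(u_k^+,v_k^+)$ for $T$ and by $(u_k,v_k)$ for $-T$. The three arcs of a regular triangle and its three signed gaps add up to the whole circle. Therefore, with oriented integrals,
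\begin{equation}\label{Phigap}
\Phi(T)=\sum_{k=1}^3\int_{v_k}^{u_k}G-\sum_{k=1}^3\int_{v_k^+}^{u_k^+}G\le\sum_{k=1}^3\int_{v_k}^{u_k}G.
\end{equation}
The inequality holds because $T$ fits, so that $v_k^+\le u_k^+$.

Suppose that $-T$ does not fit. Then $u_k<v_k$ for all $k$. If $|T|\le\tau$, the right-hand side of~\eqref{Phigap} is at most zero, and~\eqref{key} follows. Otherwise $T$ is oversized, and~\eqref{G} shows that each of the three integrals is at most $-(|T|-\tau)/3$. Again~\eqref{key} follows.

Suppose that $-T$ fits. Then $|T|\le\tau$, and $v_k\le u_k$ for all $k$. If $v_k<u_k$, apply Lemma~\ref{lem:two} with $T$ as the second triangle and any oversized triangle as the first. This gives
\[
G\le\frac{\tau-|T|}{3(u_k-v_k)}\qquad\text{on }[v_k,u_k].
\]
Each of the three integrals is thus at most $(\tau-|T|)/3$, which proves~\eqref{key}.

\emph{Step 3: The other triangles in case (a).} By compactness there is $c_1>0$ such that, for $K$ close to $K_0$, every admissible triangle that is not regular has area at most $t(K_0)-c_1$. The set $V(K_0)$ is closed and has length zero, so Step~1 gives $\int_0^{2\pi}G=o(1)$. Hence $|\Phi(T)|\le3\int_0^{2\pi}G=o(1)$, and~\eqref{key} follows from~\eqref{taulim}.

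\emph{Step 4: The other triangles for the unit disc.} Suppose that $K_n\to K_0$, with weights $G_n$, and that $T_n$ is admissible for $K_n$, is not regular, and violates~\eqref{key}. Along a subsequence, $T_n$ converges up to translation to a possibly degenerate triangle $T$. Its vertices lie on a circle of radius at most one, and it is not equilateral with side $\sqrt3$.

We may assume that the arcs of the sides of $\pm T_n$ converge too. Each limit arc turns through at most $\pi$, and its chord is the corresponding side $\pm w_k$ of $\pm T$. It is therefore the arc $J(\pm w_k)$ of the unit disc, or a point if $w_k=0$. By~\eqref{quarter} and Lemma~\ref{lem:disc},
\[
\limsup_{n\to\infty}\bigl(|T_n|+\Phi_n(T_n)\bigr)\le\beta(T)<\frac{3\sqrt3}4=\lim_{n\to\infty}\tau(K_n),
\]
which is a contradiction.

Thus~\eqref{key} holds for all admissible triangles when $K$ is close to $K_0$, and Lemma~\ref{lem:red} gives the theorem.
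\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Take any smooth symmetric disc and one of its largest triangles, with vertices $x_k$. Let $b\ge0$ be a smooth $\pi$-periodic function that vanishes exactly in the directions of the points $\pm x_k$. Multiply the radial function by $1-ab$, with small $a>0$. The new disc is smooth and symmetric, lies in the old one, and still contains the chosen triangle. Its largest triangles are therefore largest triangles of the old disc, so their vertices are among the six points $\pm x_k$. Hence the discs satisfying~(a) are dense among the smooth symmetric discs. Take the union of their neighbourhoods.

(ii) If the curvature is uniformly close to one, then after a translation $r_K$ is $C^2$-close to one, and Theorem~\ref{th:main}(b) applies.

It remains to compute $\tau(K)$ under threefold symmetry. Identify $\R^2$ with $\mathbb C$, and let $\omega=e^{2\pi i/3}$. The vertices of a triangle can be written as $x_k=a_0+a_1\omega^k+a_2\omega^{-k}$, and its area is then $\frac{3\sqrt3}4(|a_1|^2-|a_2|^2)$. If the triangle lies in $K$, then $a_1=\frac13\sum_k\omega^{-k}x_k\in K$ by symmetry and convexity. If its negative fits as well, then $-a_1\in K$. Hence $\tau(K)\le\frac{3\sqrt3}4R^2$. Equality is attained by the triangle with vertices $\omega^kx$, where $x\in K\cap(-K)$ and $|x|=R$.
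\end{proof}

\section{Proofs of Theorems~\ref{th:hex} and~\ref{th:triple}}

In both proofs $Z$ consists of $N$ cosets of a lattice $\Lambda$. By Lemma~\ref{lem:lattice} it suffices to show that $\det\Lambda\le2N\tau(K)$.

\begin{proof}[Proof of Theorem~\ref{th:hex}]
Choose $\Lambda$ so that it preserves the triangulation. If each triangle is given the metric of a unit equilateral triangle, we obtain a complete, flat, simply connected surface. The triangulation is therefore isomorphic to the standard one, with vertex set $\Z^2$ and triangles $\{j,j+e_1,j+e_2\}$ and $\{j,j-e_1,j-e_2\}$. Let $z:\Z^2\to Z$ be an isomorphism.

The nonzero elements of $\Lambda$ act on the flat surface as orientation-preserving isometries of infinite order that preserve the vertex set. They are thus translations, and they form a sublattice $\Lambda'\subset\Z^2$ of index $N$. Let $M$ be the linear map that takes each element of $\Lambda'$ to the corresponding element of $\Lambda$. Then $z(j)-Mj$ is $\Lambda'$-periodic, and $\det\Lambda=N|\det M|$.

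For each $j$ there is a point $x_j$ such that $x_j-z(j)$, $x_j-z(j+e_1)$ and $x_j-z(j+e_2)$ lie in $K$. Average these three points over a set of representatives of $\Z^2/\Lambda'$. Since $K$ is convex, we find that $-T$ fits in $K$, where $T$ has vertices $0,Me_1,Me_2$. The triangles of the second kind show in the same way that $T$ fits. Hence $|\det M|=2|T|\le2\tau(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:triple}]
Let $m_\pm(x)$ be the number of $z\in Z$ with $x\in z\pm K$. The area of $K\cap(K+w)$ does not change when $K$ is replaced by $-K$. So $m_+$ and $m_-$ have the same first and second moments on $\R^2/\Lambda$, and
\[
\int_{\R^2/\Lambda}(m_--1)(m_--2)=\int_{\R^2/\Lambda}(m_+-1)(m_+-2)=0.
\]
The integrand on the left is non-negative, so $m_-\in\{1,2\}$ almost everywhere. Therefore $-K+Z$ is a covering, again with no point interior to three translates.

For $L=K$ and for $L=-K$ we now have a Delaunay tiling defined by the homothets of $L$. In both cases no translate of $L$ contains three points of $Z$ in its interior. We claim that $zz'$ is a side of the tiling if and only if $z-z'$ is a nonzero interior point of $L-L$.

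A side lies in two distinct homothets of ratio at most one. By strict convexity, this is impossible unless $z-z'$ is interior to $L-L$. Conversely, if $z-z'$ is interior to $L-L$, then some translate of $L$ contains $z$ and $z'$ in its interior, and no other point of $Z$ lies in that interior. Shrink this translate about an interior point until one of $z,z'$ is on the boundary, and then about that boundary point until the other one is. Lemma~\ref{lem:del} shows that $zz'$ is a side.

Since $L-L=K-K$ in both cases, the two tilings coincide. Every polygon of the tiling thus fits in both $K$ and $-K$. Cutting the polygons into $2N$ triangles per period gives $\det\Lambda\le2N\tau(K)$.
\end{proof}

\section{Proofs of the Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:lattice}, lattices from triangles]
After translating $K$ and $T$, we may assume that $K$ contains $\pm x_1,\pm x_2,\pm x_3$, where the $x_k$ are the vertices of $T$. Consider the closed polygonal curve
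\[
x_1,\ -x_3,\ x_2,\ -x_1,\ x_3,\ -x_2.
\]
Its signed area is $2|T|=\det\Lambda$. Opposite sides are oppositely oriented translates of each other by vectors of $\Lambda$. The winding numbers of all its $\Lambda$-translates about a point therefore add up to a constant almost everywhere, and integration shows that this constant is one. The winding number of the curve vanishes outside $K$. Hence the closed set $K+\Lambda$ contains almost every point, and so every point.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:del}, the Delaunay tiling]
We use two standard properties of smooth strictly convex discs; see~\cite[Chapter~7]{AKL}. First, the boundaries of two distinct homothets meet in at most two points. If they meet in two, then one homothet contains the other on one side of the common chord, and the inclusion is reversed on the other side. Second, the homothets whose boundaries pass through two given points form a continuous one-parameter family. It grows on one side of the chord, shrinks on the other, and has ratio tending to infinity at both ends.

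A homothet of ratio greater than one contains a translate of $K$ in its interior, so it is not empty. Let $H\ne H'$ be empty homothets that define Delaunay polygons. Neither contains the other. If their interiors meet, their common chord separates $Z\cap H$ from $Z\cap H'$, and only its endpoints can belong to these sets and lie on its line. In all cases, the two polygons are disjoint or meet in a common vertex or side.

Suppose that an empty homothet passes through $z$ and $z'$, and has no further point of $Z$ on one side of the line $zz'$. Let it grow on that side. It must meet a new point of $Z$, and at that moment it defines a Delaunay polygon with side $zz'$. This proves the last assertion of the lemma, the existence of Delaunay polygons, and the fact that every side belongs to two of them. The polygons are locally finite, so their union is closed and has its boundary in $Z$. It is therefore the whole plane. Finally, a Delaunay polygon contains no points of $Z$ other than its vertices.
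\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:largest}, largest triangles]
(i) This is a crossing argument of the kind used by Dowker~\cite{Dowker}. The tangent at each vertex of a largest triangle is parallel to the opposite side. The three tangents thus bound a triangle containing $K_0$, which gives the statement about turning angles.

Let $x<p<q$ and $x<p'<q'$ be the parameters of two distinct largest triangles with a common vertex. The sides opposite $x$ are parallel, so we may assume that $p<p'<q'<q$. Measure directions from the tangent at $x$. The angle of the tangent at $p$ equals the angle of the chord from $x$ to $q$, and likewise for $p'$ and $q'$. Both angles are strictly increasing functions of the parameter. Hence $p<p'$ implies $q<q'$, a contradiction.

(ii) For the unit disc,
\[
2A=\sin(q-p)+\sin(p-v)+\sin(u-q)+\sin(v-u).
\]
At an equilateral triangle this gives
\[
D^2A[\dot y,\dot y]=-\tfrac{\sqrt3}4\bigl[(\dot q-\dot p)^2+(\dot p-\dot v)^2+(\dot u-\dot q)^2\bigr].
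\]
The right-hand side vanishes only if all four entries of $\dot y$ are equal, which in $\mathcal C$ forces $\dot y=0$.

In case~(a), start from the parametrization by polar angle. At $y_0=(x,x,p,q)$ we have
\[
A_p=A_q=0,\qquad A_u=-A_v<0,\qquad A_{uv}=A_{up}=A_{vq}=0.
\]
By~(i), the three remaining mixed derivatives are positive:
\begin{align*}
c_0&:=A_{pq}=\tfrac12\det(\gamma'(p),\gamma'(q)),\\
c_1&:=A_{pv}=\tfrac12\det(\gamma'(x),\gamma'(p)),\\
c_2&:=A_{uq}=\tfrac12\det(\gamma'(q),\gamma'(x)).
\end{align*}
Write the old parameter as an increasing function $\xi$ of a new one, and set $\rho:=\xi''/(\xi')^2$. In the old tangent coordinates, the Hessian with respect to the new parameter is
\[
Q_\rho[\dot y]:=D^2A(y_0)[\dot y,\dot y]+\rho(x)\bigl(A_u\dot u^2+A_v\dot v^2\bigr).
\]
The cone $\mathcal C$ is unchanged.

We first show that some value of $\rho(x)$ makes $Q_\rho$ negative on $\mathcal C\setminus\{0\}$. The function $(x,p,q)\mapsto A(x,x,p,q)$ has a maximum at our triangle. Its Hessian is negative semidefinite and has positive off-diagonal entries. By the Perron--Frobenius theorem, its largest eigenvalue has a positive eigenvector $(e_x,e_p,e_q)$. Hence
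\begin{gather*}
A_{pp}e_p+c_1e_x+c_0e_q\le0,\qquad A_{qq}e_q+c_2e_x+c_0e_p\le0,\\
(A_{uu}+A_{vv})e_x+c_1e_p+c_2e_q\le0.
\end{gather*}
Choose $\rho(x)$ so that $(A_{vv}+\rho A_v)e_x+c_1e_p=0$. Then $(A_{uu}+\rho A_u)e_x+c_2e_q\le0$, and so
\[
Q_\rho[\dot y]\le-c_0e_pe_q\Bigl(\frac{\dot p}{e_p}-\frac{\dot q}{e_q}\Bigr)^2
-c_1e_pe_x\Bigl(\frac{\dot p}{e_p}-\frac{\dot v}{e_x}\Bigr)^2
-c_2e_qe_x\Bigl(\frac{\dot q}{e_q}-\frac{\dot u}{e_x}\Bigr)^2.
\]
The right-hand side vanishes only on multiples of $(e_x,e_x,e_p,e_q)$, and none of these lies in $\mathcal C\setminus\{0\}$.

For each vertex parameter $x$, the suitable values of $\rho(x)$ thus form a non-empty interval, which is the same for $x+\pi$. By~(i) and compactness, $y_0$ depends continuously on $x$. A value that is suitable at $x$ is therefore suitable at all nearby vertex parameters. A partition of unity now gives a continuous $\pi$-periodic function $\rho$ that is suitable on all of $V(K_0)$. Since $V(K_0)$ is closed and is not the whole boundary, we can modify $\rho$ outside it so that $\int_0^\pi\rho=0$. Define the new parameter as a primitive of $\exp(-\int_0^\xi\rho)$, normalized to increase by $\pi$ over an interval of length $\pi$. This is the required $C^2$ change of parameter.
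\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}, gaps]
All estimates below are uniform in $y_0$ by compactness. By Lemma~\ref{lem:largest}(i), the arcs $[u,p]$ and $[q,v]$ turn through angles in $(0,\pi)$ when $y$ is near $y_0$ and $K$ is close to $K_0$. They are therefore the arcs $J$ of the two sides. The vectors $\gamma'(u)$ and $\gamma'(p)$ are independent, so $(u,p)\mapsto\gamma(p)-\gamma(u)$ is a local $C^2$ diffeomorphism, and the same holds for $(q,v)$. The local inverses converge in $C^2$ as $\gamma\to\gamma_0$.

(i) The chord $\gamma(p)-\gamma(u)$ is a linear combination of $\gamma'(u)$ and $\gamma'(p)$ with positive coefficients. When the triangle is dilated, $u$ therefore decreases at a rate bounded away from zero. Similarly $v$ increases. So the gap of $\lambda T(y)$ has derivative at most $-1/C$ for $\lambda$ in a fixed interval around~$1$. If $r$ is small and $K$ is close to $K_0$, it vanishes at a unique $\lambda_0$ in this interval. Moreover, $\lambda_0-1$ has the sign of $g$, and $|\lambda_0-1|\le C|g|$.

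The triangle $\lambda_0T(y)$ is inscribed in $K$. The outer normals $n_k$ at its vertices satisfy $\sum_kb_kn_k=0$ for some $b_k>0$. For a triangle with vertices $x_k$, the quantity $\sum_kb_k\langle n_k,x_k\rangle$ is invariant under translation and is homogeneous of degree one. Among triangles in $K$ it attains its maximum, which is positive, at the inscribed one. Hence $\lambda T(y)$ fits if and only if $\lambda\le\lambda_0$, and~(i) follows.

(ii) This follows from Lemma~\ref{lem:largest}(ii) by continuity, since $\mathcal C$ is a closed cone.

(iii) For $K=K_0$, the coordinates of $-T(y)$ are exactly $y+(\pi,\pi,\pi,\pi)$. Thus $g^*=u-v$ is linear. The assertion follows from the $C^2$ convergence of the local inverses.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}, two triangles]
Let $y$ and $y'$ be the coordinates of $-T$ and $-T'$. By~(R2), both lie within $r$ of one point of $\mathcal Y$, and so does the segment between them. Since $[u,v]$ meets $[v',u']$, we have $u'\ge u$ and $v'\le v$. Hence $\dot y:=y'-y$ belongs to $\mathcal C$. Set
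\[
s:=\frac{v-u}{(v-u)+(u'-v')},\qquad\bar y:=(1-s)y+sy',\qquad D:=\tfrac12s(1-s)|\dot y|^2.
\]
The gap at $\bar y$ is zero, so $T(\bar y)$ fits in $K$. By Lemma~\ref{lem:gap}(ii),
\begin{equation}\label{gain}
A(\bar y)\ge(1-s)|T|+s|T'|+cD.
\end{equation}

Both $T$ and $T'$ fit, so $g^*(y)\ge0$ and $g^*(y')\ge0$. By Lemma~\ref{lem:gap}(iii), $g^*(\bar y)\ge-o(1)D$. Lemma~\ref{lem:gap}(i) then gives a factor $\lambda$ with $1-o(1)D\le\lambda\le1$ such that $-\lambda T(\bar y)$ fits. The triangle $\lambda T(\bar y)$ fits as well. By the definition of $\tau$ and~\eqref{gain},
\[
\tau\ge\lambda^2A(\bar y)\ge(1-s)|T|+s|T'|+(c-o(1))D.
\]
The term $o(1)$ is independent of the two triangles. For $K$ close to $K_0$ we conclude that $(1-s)(|T|-\tau)\le s(\tau-|T'|)$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:disc}, triangles in the unit disc]
Let $R\le1$ be the radius of the circle. The case $R=0$ is trivial. Otherwise the vertices divide the circle into three arcs, with parameter intervals $I_k$, and $|w_k|=2R\sin(|I_k|/2)$. Set $\alpha_k:=\arcsin(|w_k|/2)$. The arc $J(w_k)$ has the same midpoint as $I_k$, and has length $2\alpha_k\le|I_k|$. Thus $J(w_k)\subset I_k$, and $3\alpha\le\pi$.

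Let $\sigma(\xi):=G(\xi)-G(\xi+\pi)$. Then $|\sigma|\le\frac14$, the integral of $\sigma$ over the circle is zero, and
\[
\Phi(T)=\sum_k\int_{J(w_k)}\sigma=-\sum_k\int_{I_k\setminus J(w_k)}\sigma.
\]
The two domains of integration have total lengths $6\alpha$ and $2\pi-6\alpha$. This proves the first assertion.

By concavity of the sine, the perimeter of $T$ is at most $6\sin\alpha$. The isoperimetric inequality for triangles gives $|T|\le\sqrt3\sin^2\alpha$, with equality only if the sides are equal. Hence
\[
\beta(T)\le\sqrt3\sin^2\alpha+\tfrac12\min\{3\alpha,\pi-3\alpha\}.
\]
The right-hand side is strictly increasing on $[0,\pi/3]$. This is clear on $[0,\pi/6]$, and on $(\pi/6,\pi/3)$ its derivative is $\sqrt3\sin2\alpha-\frac32>0$. Its value at $\pi/3$ is $3\sqrt3/4$. So $\beta(T)\ge3\sqrt3/4$ forces $\alpha_1=\alpha_2=\alpha_3=\pi/3$, which means that all sides have length $\sqrt3$.
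\end{proof}

\end{document}
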